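# A short proof that a mixing flow can have an uncountable meager group of self-similarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Ryzhikov constructed a flow that is mixing of all orders and whose group of self-similarities is uncountable and meager. Their proof uses Ratner's theory of joinings and an outer conjugacy theorem from orbit theory. We give an explicit example and a short proof, using only the Gaussian construction and textbook analysis. We also compute the group of this example exactly. A variant gives a rigid weakly mixing flow with uncountably many self-similarities, answering a question of Ryzhikov.

## 1. Introduction

Let $T=(T_t)_{t\in\mathbb R}$ be a measure preserving flow on a standard probability space $(X,\mu)$. Its *group of self-similarities* is
$$I(T)=\{s\in\mathbb R^*:\ (T_{st})_{t\in\mathbb R}\text{ is isomorphic to }T\}.$$
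The flow is *mixing of all orders* if, for every $r$ and all bounded measurable functions $\Phi_1,\dots,\Phi_r$,
$$\int\prod_{j=1}^r\Phi_j\circ T_{t_j}\,d\mu\longrightarrow\prod_{j=1}^r\int\Phi_j\,d\mu\qquad\text{as }\min_{j\ne l}|t_j-t_l|\to\infty. \tag{1}$$

Frączek and Lemańczyk [FL] asked whether $I(T)$ can be uncountable and Lebesgue null for an ergodic flow. The main existence theorem of Danilenko and Ryzhikov answers this question.

**Theorem 1** ([DR, Theorem 2.1, with Corollary 1.4]). *There is a flow $T$, mixing of all orders, such that $I(T)$ is uncountable, meager and Lebesgue null. In particular, $I(T)\not\supset\mathbb R_+^*$.*

This is the theorem reproved here. The separate results of [DR] on generic flows and on countable groups are not treated.

### Previous proofs

The example in [DR] is a two-point extension of a horocycle flow. Its construction and analysis use:

- Ratner's theorem on joinings of horocycle flows;
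- an outer conjugacy theorem for amenable continuous equivalence relations;
- Baire category results on cocycles over rotations;
- Rudolph's theorem on lifting multiple mixing to compact extensions.

Danilenko [D] later gave a simpler construction: the Gaussian flow whose spectral measure is the exponential image of a Riesz product. His theorem gives only *weak* mixing. It also relies on results of Aaronson–Nadkarni or Parreau, which supply measures that are ergodic under an uncountable meager group of translations. I know of no proof of the full Theorem 1 other than the original one.

### What is new

I keep Danilenko's idea of exponentiating a Riesz product. The new observation is that the exponential map itself produces mixing. The Fourier transform of our Riesz product does not tend to zero, and this makes $I(T)$ small. The Fourier transform of its exponential image does tend to zero, by one integration by parts, and this makes $T$ mixing. The principle that nonlinear maps create Fourier decay goes back to Kaufman [K], who used it for Bernoulli convolutions.

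The results quoted in [D] also become unnecessary. Keeping the factors of the product away from zero reduces quasi-invariance to a Lipschitz estimate, and Fubini's theorem replaces the ergodicity argument.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves two complements, which that proof does not use.

**Theorem 2.** *Let $n_k=4^{k^2}$. The flow constructed in Section 3 satisfies*
$$I(T)=\Big\{\pm e^h:\ h\in\mathbb R,\ \sum_{k\ge1}|e^{in_kh}-1|^2<\infty\Big\}.$$

A flow is *rigid* if $T_{t_k}\to\mathrm{Id}$ weakly along some sequence $t_k\to\infty$.

**Theorem 3.** *There is a weakly mixing rigid flow $T$ with $I(T)$ uncountable, meager and Lebesgue null.*

Ryzhikov [R] asked whether a weakly mixing, non-mixing flow can have $T_t$ isomorphic to $T_1$ for uncountably many $t$. The question is listed as open in [DR, Introduction], and [D, Section 3] conjectures that Gaussian examples exist. Theorem 3 answers it affirmatively. I know of no earlier answer.

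## 2. From a measure to a flow

We recall the Gaussian construction [CFS]. Let $H$ be a separable real Hilbert space with orthonormal basis $(e_n)$. Let $(X,\mu)$ be the product space carrying independent standard normal coordinates $(x_n)$, and put $G(f)=\sum_n\langle f,e_n\rangle x_n$ for $f\in H$. Then
$$\int G(f)G(g)\,d\mu=\langle f,g\rangle,\qquad\int e^{iG(f)}\,d\mu=e^{-\|f\|^2/2},$$
and the functions $e^{iG(f)}$ span a dense subspace of $L^2(\mu)$. Each orthogonal operator $V$ on $H$ induces an automorphism $\widetilde V$ of $(X,\mu)$, determined mod 0 by $G(f)\circ\widetilde V=G(Vf)$. Strongly continuous one-parameter orthogonal groups induce flows, and conjugate groups induce isomorphic flows.

Let $\rho$ be a nonzero locally finite Borel measure on $\mathbb R$. Take for $H$ the complex space $L^2(\rho)$ with the real inner product $\operatorname{Re}\int f\bar g\,d\rho$. Let $T^\rho$ be the flow induced by
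$$(U_tf)(u)=e^{ite^u}f(u).$$

The following facts are essentially standard; compare [FL], [D] and [KT, Proposition 1.23]. We include their proofs.

**Proposition 4.** *Let $T=T^\rho$.*

(a) *If the translate $\rho(\cdot+h)$ is equivalent to $\rho$, then $\pm e^h\in I(T)$.*

(b) *If $\rho$ is not absolutely continuous, then $I(T)$ is meager and Lebesgue null.*

(c) *If $\int e^{ite^u}g(u)\,d\rho(u)\to0$ as $|t|\to\infty$ for every $g\in L^1(\rho)$, then $T$ is mixing of all orders.*

*Proof.* (a) Let $w=d\rho(\cdot+h)/d\rho$. The operator $(Vf)(u)=\sqrt{w(u)}\,f(u+h)$ is orthogonal, and $VU_tV^{-1}=U_{e^ht}$. Complex conjugation is orthogonal and conjugates $U_t$ to $U_{-t}$.

(b) Choose a compact Lebesgue null set $C$ with $\rho(C)>0$. Then $K=\exp C$ is a compact null subset of $(0,\infty)$. Let $\tau$ be a finite measure of maximal spectral type for $T$. The spectral measure of $G(1_C)$ has Fourier transform $\int_C\cos(te^u)\,d\rho(u)$, so it gives $K$ mass $\rho(C)/2$. Hence $\tau(K)>0$.

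Rescaling time by $s$ pushes spectral measures forward under $x\mapsto sx$. Therefore $\tau(sK)>0$ for every $s\in I(T)$. On the other hand, Fubini's theorem gives
$$\int_{\mathbb R^*}\tau(sK)\,ds=\int\operatorname{Leb}\{s\ne0:\ x/s\in K\}\,d\tau(x)=0.$$
Thus $I(T)$ is covered by the null sets $\{s:\tau(sK)\ge1/n\}$, $n\ge1$. Since $K$ is compact, $s\mapsto\tau(sK)$ is upper semicontinuous. So these sets are closed in $\mathbb R^*$, and hence nowhere dense.

(c) The hypothesis gives $\langle U_tf,g\rangle\to0$ for all $f,g\in H$. For $\Phi_j=e^{iG(f_j)}$, statement (1) reads
$$\exp\Big(-\tfrac12\Big\|\sum_jU_{t_j}f_j\Big\|^2\Big)\longrightarrow\exp\Big(-\tfrac12\sum_j\|f_j\|^2\Big).$$
This holds because the cross terms tend to zero. Linearity and $L^2$ approximation, applied to one $\Phi_j$ at a time, give (1) for all bounded functions. ∎

## 3. Proof of Theorem 1

We construct a measure that satisfies (b), (c), and (a) for uncountably many $h$. Put
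$$n_k=4^{k^2},\qquad P_0=1,\qquad P_k(u)=\prod_{j=1}^k\Big(1+\tfrac12\cos n_ju\Big).$$
Write
$$P_k(u)-P_{k-1}(u)=\tfrac12P_{k-1}(u)\cos n_ku=\sum_mc_{k,m}e^{imu}.$$
All the $c_{k,m}$ are nonnegative, and
$$c_{k,n_k}\ge\tfrac14,\qquad\sum_mc_{k,m}=\tfrac12\big(\tfrac32\big)^{k-1},\qquad c_{k,m}=0\ \text{ for }|m|<4^k. \tag{2}$$
The first assertion follows by expanding the product, the second by setting $u=0$, and the third from $n_k-(n_1+\dots+n_{k-1})\ge4^k$.

By (2), the measures $P_k\,du/2\pi$ are probability measures on $\mathbb R/2\pi\mathbb Z$, and each of their Fourier coefficients is eventually constant in $k$. So they converge weakly. Equivalently, the measures $P_k\,du$ converge vaguely on $\mathbb R$ to a $2\pi$-periodic measure $\rho$, the Riesz product. Our flow is $T=T^\rho$.

### Step 1. $I(T)$ is meager and null

By (2), the Fourier coefficient of the limit measure at each $n_k$ is at least $1/4$. By the Riemann–Lebesgue lemma, $\rho$ is not absolutely continuous. Apply Proposition 4(b).

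### Step 2. $I(T)$ is uncountable

Consider the continuum of distinct numbers $h=2\pi\sum_{j\ge1}\varepsilon_j/n_j$, where $\varepsilon_j\in\{0,1\}$. Since $n_j$ divides $n_k$ for $j\le k$,
$$\sum_{k\ge1}\operatorname{dist}(n_kh,2\pi\mathbb Z)\le\sum_{k\ge1}\frac{4\pi n_k}{n_{k+1}}=\frac\pi{15}<1.$$
The function $\log(1+\frac12\cos\theta)$ is $2\pi$-periodic and 1-Lipschitz. Hence
$$e^{-1}P_k(u)\le P_k(u+h)\le eP_k(u)\qquad\text{for all }k\text{ and }u.$$
In the limit, $e^{-1}\rho\le\rho(\cdot+h)\le e\rho$. By Proposition 4(a), $e^h\in I(T)$.

### Step 3. $T$ is mixing of all orders

We use an instance of van der Corput's estimate. For every bounded interval $J$, every real $t$ and every $m$ with $|m|\ge4$,
$$\Big|\int_Je^{i(te^u+mu)}\,du\Big|\le9|m|^{-1/2}. \tag{3}$$

To prove it, put $\varphi(u)=te^u+mu$ and $\delta=|m|^{-1/2}\le\frac12$. The inequality $|\varphi'(u)|<1/\delta$ is equivalent to
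$$1-\delta<-(t/m)e^u<1+\delta.$$
Its solution set is empty or is an interval of length $\log\frac{1+\delta}{1-\delta}\le3\delta$. The rest of $J$ consists of at most two intervals. On each of them, $1/\varphi'$ is monotone, has constant sign, and has modulus at most $\delta$. Integration by parts on such an interval gives
$$\Big|\int e^{i\varphi}\,du\Big|\le2\delta+\int\big|(1/\varphi')'\big|\,du\le3\delta.$$
Adding the three contributions proves (3).

Now let $J$ be a bounded interval whose endpoints are not atoms of $\rho$, and put
$$F_k(t)=\int_Je^{ite^u}P_k(u)\,du,\qquad F(t)=\int_Je^{ite^u}\,d\rho(u).$$
Then $F_k\to F$ pointwise. The convergence is uniform, because (2) and (3) give
$$\sup_t|F_k(t)-F_{k-1}(t)|\le\tfrac12\big(\tfrac32\big)^{k-1}\cdot9\cdot2^{-k}=3\big(\tfrac34\big)^k.$$
Each $F_k$ vanishes at infinity, by the substitution $x=e^u$ and the Riemann–Lebesgue lemma. Hence so does $F$.

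The indicators of these intervals $J$ span a dense subspace of $L^1(\rho)$, so Proposition 4(c) applies. This completes the proof of Theorem 1. ∎

## 4. Two complements

In this section we use two further classical results.

**Gaussian spectrum** [CFS, Chapter 14]. Let $\sigma$ be a finite symmetric measure on $\mathbb R\setminus\{0\}$ whose restriction to $(0,\infty)$ is equivalent to the image of $\rho$ under $\exp$. Then the maximal spectral type of $T^\rho$ on functions of mean zero is that of $\tau=\sum_{p\ge1}\sigma^{*p}/p!$. In particular, $T^\rho$ is weakly mixing if $\rho$ has no atoms.

**Dichotomy for Riesz products** [BM], [P]. Let $n_k$ be positive integers with $n_{k+1}\ge4n_k$, and let $a_k,b_k$ be complex numbers of modulus at most $\frac12$. The Riesz products
$$\prod_k\big(1+\operatorname{Re}(a_ke^{in_ku})\big)\quad\text{and}\quad\prod_k\big(1+\operatorname{Re}(b_ke^{in_ku})\big)$$
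are equivalent if $\sum_k|a_k-b_k|^2<\infty$, and mutually singular otherwise.

### Proof of Theorem 2

Keep the notation of Section 3. The measure $\rho(\cdot+h)$ is the Riesz product with coefficients $\frac12e^{in_kh}$. By the dichotomy, it is equivalent to $\rho$ exactly when $\sum_k|e^{in_kh}-1|^2<\infty$. Proposition 4(a) now gives the inclusion $\supset$. The dichotomy with $b_k=0$ also shows that $\rho$, and hence $\sigma$, is singular.

For the reverse inclusion we make Step 3 quantitative. Fix $J$ as in that step, put $a=\inf_Je^u$, and let $|t|\ge1$ and $|m|\ge4$. If $|m|\le a|t|/2$, then $|\varphi'|\ge a|t|/2$ on $J$, and the same integration by parts bounds the integral in (3) by $6/(a|t|)$. Otherwise use (3) itself. In both cases
$$\Big|\int_Je^{i(te^u+mu)}\,du\Big|\le C_J(|t|+|m|)^{-1/2}\le C_J|t|^{-1/3}|m|^{-1/6}.$$
We have $c_{k,m}=0$ for $|m|<n_k/2$, and $\sum_k(3/2)^kn_k^{-1/6}<\infty$. Also $F_0(t)=O(|t|^{-1})$. Summing over $k$ gives $F(t)=O(|t|^{-1/3})$, so $F\in L^4(\mathbb R)$.

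Cover $\mathbb R$ by countably many such intervals $J$. Take for $\sigma$ a symmetric sum of positive multiples of the images of the measures $\rho|_J$ under $u\mapsto\pm e^u$. The convolution of any two of these pieces has its Fourier transform in $L^2$, and so is absolutely continuous. Hence $\sigma^{*p}$ is absolutely continuous for every $p\ge2$, and $\sigma$ is the singular part of $\tau$.

If $s=\pm e^h\in I(T)$, then multiplication by $s$ preserves the measure class of $\tau$. It therefore preserves the class of the singular part $\sigma$. This says that $\rho(\cdot+h)$ is equivalent to $\rho$, which proves the inclusion $\subset$. ∎

### Proof of Theorem 3

We apply Proposition 4 to a different measure. Starting from $q_0=1$, define for $k\ge1$
$$N_k=8^kq_{k-1},\qquad q_k=\prod_{j=1}^k\big(N_j(N_j+1)\big)^{4^k},\qquad\alpha_k=\log\Big(1+\frac1{N_k}\Big).$$
Then
$$\sum_{j>k}4^j\alpha_j\le\sum_{j>k}\frac{2^{-j}}{q_{j-1}}\le\frac{2^{-k}}{q_k}. \tag{4}$$

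Let $\xi_1,\xi_2,\dots$ be independent integer-valued random variables, with $\mathbb P(\xi_k=l)$ proportional to $\exp(-|l|/2^k)$. Then $\mathbb P(|\xi_k|\ge4^k)\le2\exp(-2^k)$. By the Borel–Cantelli lemma, almost surely $|\xi_k|\le4^k$ for all large $k$. So $Z=\sum_k\xi_k\alpha_k$ converges almost surely. Let $\rho$ be the law of $Z$, and let $T=T^\rho$.

*$I(T)$ is uncountable.* Let $\varepsilon\in\{0,1\}^{\mathbb N}$. Adding $\varepsilon_k$ to $\xi_k$ changes each point probability by a factor between $\exp(-2^{-k})$ and $\exp(2^{-k})$. The laws of the sequences $\xi$ and $\xi+\varepsilon$ are therefore within a factor $e$ of each other on cylinders, and hence on all Borel sets. Thus $\rho$ is equivalent to its translate by $\sum_k\varepsilon_k\alpha_k$. These sums are distinct, since (4) gives
$$\sum_{j>k}\alpha_j<\frac1{q_k}\le\frac1{N_k+1}\le\alpha_k.$$
Apply Proposition 4(a).

*$T$ is weakly mixing.* By the quasi-invariance just proved, one atom of $\rho$ would produce uncountably many atoms. So $\rho$ has none.

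*$T$ is rigid.* Put $Y_k=\prod_{j\le k}(1+1/N_j)^{\xi_j}$, so that $Y_k\to e^Z$ almost surely. Almost surely, for all large $k$, we have $|\xi_j|\le4^k$ for every $j\le k$ and $|\xi_j|\le4^j$ for every $j>k$. For such $k$ the number $q_kY_k$ is an integer, and (4) gives
$$q_k|e^Z-Y_k|\le q_kY_k\big(\exp(2^{-k}/q_k)-1\big)\le2^{1-k}Y_k\longrightarrow0.$$
Hence $\exp(2\pi iq_ke^u)\to1$ for $\rho$-almost every $u$. By dominated convergence, $U_{2\pi q_k}\to\mathrm{Id}$ strongly, and therefore $T_{2\pi q_k}\to\mathrm{Id}$.

*$I(T)$ is meager and null.* We have just seen that $\int\exp(2\pi iq_ke^u)\,d\rho(u)\to1$. By the Riemann–Lebesgue lemma in the variable $x=e^u$, the measure $\rho$ is not absolutely continuous. Apply Proposition 4(b). ∎
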